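\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Multiscaling of Curved, Intersecting and Random Reaction-Diffusion Fronts for $mA+nB\to0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean-field rate equations for $mA+nB\to0$ with equal diffusion constants, in any dimension and for all $m,n\ge1$. We prove two-sided bounds on the densities in terms of the local behaviour of their difference, and establish for curved fronts the multiscaling form that Cornell, Koza and Droz proposed for planar ones. At a junction of the front the quasistatic approximation fails. The junction has its own profile and width exponent, and can add a branch to the spectrum of moment exponents, so that even $A+B\to0$ shows multiscaling. For Gaussian random initial conditions we derive the whole spectrum. For $A+B\to0$ in $d<4$ it has infinitely many branches.
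\end{abstract}
\maketitle

\section{Introduction}

When two species diffuse towards each other from separate regions and are removed by the reaction $mA+nB\to0$, they meet in a zone much thinner than the diffusion length \cite{gr,cdc,cd}. For equal diffusion constants, and after a rescaling of space and of the densities, the mean-field rate equations in $d$ dimensions are
\begin{equation}
\partial_ta=\Delta a-R,\qquad \partial_tb=\Delta b-R,\qquad R=ka^mb^n. \label{rate}
\end{equation}
We allow any real $m,n\ge1$, and write $\sigma\equiv m+n-1$. The difference $u\equiv a-b$ solves the heat equation, and the front is the set on which it vanishes. We describe the side $u<0$, where $A$ is in the minority. The other side follows by exchanging the species.

For a planar step, the quasistatic approximation replaces $a$ near the front by the steady state $a_{ss}$ that carries the same current \cite{cd}. The width is then $t^\alpha$, with $\alpha=1/2-1/(\sigma+2)$. For $m>1$, $a_{ss}$ decays as a power of the distance, with exponent $\lambda=(n+2)/(m-1)$. Cornell, Koza and Droz \cite{ckd} argued that this tail extends to the diffusion length, so that
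\begin{equation}
a\simeq a_{ss}\,G(x/\sqrt t\,). \label{ansatz}
\end{equation}
The normalized $q$'th moment of $R$ then grows as $t^{q/2-\tau(q)}$, where
\begin{equation}
\tau(q)=\min\Big\{\frac q{\sigma+2},\ \gamma\Big\},\qquad \gamma\equiv\frac1{m-1}. \label{planar}
\end{equation}
The entry $\gamma$ is absent for $m=1$, so in this theory $A+B\to0$ has no multiscaling. Their argument was heuristic, and was supported by numerical solutions.

The planar theory has been extended by formal methods to unequal diffusion constants \cite{koza} and to higher orders in the expansion \cite{trev}. The front profile was obtained rigorously for $m=n=1$ in \cite{sws}. Van Baalen, Schenkel and Wittwer \cite{bsw}, whose work is the closest to ours, obtained it on both lengthscales for integer $m=n\ge4$, for a planar front at rest and initial data near the asymptotic solution.

Less is known about other geometries. For $A+B\to0$ with random initial conditions the species segregate when $d<4$ \cite{tw,bl}. Lee and Cardy \cite{lc} applied the quasistatic argument to a typical domain boundary, which gives a mean-field width $t^{(d+2)/12}$. Multiscaling for this reaction has been discussed as an effect of particle noise \cite{hc}, which (\ref{rate}) does not contain. For a different, stationary, competition system, Soave and Zilio \cite{sz} estimated the densities at singular points of the interface in terms of the order of vanishing.

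In this paper, we shall first prove pointwise bounds on $a$, $b$ and $R$ that require no assumption on the shape of the front. We shall then prove (\ref{ansatz}) for curved fronts, and find the profile that replaces it at singular points. Finally, we shall show that (\ref{planar}) is the simplest case of the law
\begin{equation}
\tau(q)=\min\Big\{\gamma,\ \min_N\tau_N(q)\Big\},\qquad
\tau_N(q)\equiv\frac{q+N-2+e_N}{N\sigma+2}, \label{main}
\end{equation}
where $N$ is the order of a zero of $u$, $e_1=1$, and $\gamma$ is again omitted for $m=1$. For a front with junctions, $N$ runs over $1$ and the orders of the junctions, for which $e_N=d$. For Gaussian random initial conditions every $N\ge1$ occurs, with $e_N=\binom{N+d}{d+1}$. We also determine all the logarithmic corrections and, for scale-invariant initial conditions, the amplitudes of the pure power laws.

\section{Local Form of the Profiles}

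All solutions are non-negative and classical, and $\kappa$ denotes the rate constant in the units in use. The positive constants $c$ and $C$ do not depend on $\kappa$ and may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. For $X=(x,t)$, let $Q_r(X)$ be the cylinder $|x'-x|\le r$, $t-r^2\le t'\le t$. If we move $X$ to the origin and measure lengths in units of $r$, times in units of $r^2$ and densities in units of $h$, then (\ref{rate}) keeps its form, with rate constant $\kappa r^2h^\sigma$. We call these the units $(r,h)$, and write $(z,s)$ for the new coordinates.

We need the Keller--Osserman bound \cite{ko}, in parabolic form. If $(\partial_t-\Delta)v\le-\kappa v^\nu$ at the points of $Q_r(X)$ where $v>0$, then
\begin{equation}
v(X)\le\begin{cases}C(\kappa r^2)^{-1/(\nu-1)}&\text{for }\nu>1,\\
Ce^{-cr\sqrt\kappa}\,\max_{Q_r}|v|&\text{for }\nu=1.\end{cases}\label{ko}
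\end{equation}
For $r=1$, this follows from the maximum principle and the supersolutions
\begin{gather*}
C\kappa^{-1/(\nu-1)}\big[(1-|z|^2)^{-2/(\nu-1)}+(1+s)^{-1/(\nu-1)}\big],\\
\Big[e^{-\kappa(1+s)}+2e^{-\sqrt{\kappa/d}}\sum_i\cosh(\sqrt\kappa z_i)\Big]\max|v|,
\end{gather*}
respectively, which dominate $v$ on the sides and bottom of the cylinder.

Following an idea of Brezis \cite{brezis}, we apply (\ref{ko}) to a difference of solutions. Let $(a_1,b_1)$ and $(a_2,b_2)$ be solutions on $Q_r(X)$, and set $v=a_1-a_2-\max|u_1-u_2|$. Where $v>0$ we have $a_1\ge a_2+v$ and $b_1\ge b_2+v$. Since $m,n\ge1$, it follows that $a_1^mb_1^n\ge a_2^mb_2^n+v^{m+n}$ there. By (\ref{ko}) and symmetry,
\begin{equation}
|a_1-a_2|(X),\ |b_1-b_2|(X)\ \le\ \max_{Q_r(X)}|u_1-u_2|+C(\kappa r^2)^{-1/\sigma}. \label{local}
\end{equation}
The densities are therefore determined locally by $u$, with an error that does not depend on the initial conditions.

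We now associate lengthscales with a point $X$. Suppose that the solution is defined on $Q_{1/2}(X)$, and that $|u|\le W$ there, with $W\ge1$. Fix an integer $K\ge1$, and let
\begin{equation}
H(r)\equiv\max_{|j|\le K}r^{|j|}|\partial_x^ju(X)|,
\end{equation}
where $j$ is a multi-index. We assume that $H$ is not identically zero, and define three lengths:

(i) the distance $\delta$ to the front is the least $r\le1/2$ for which $Q_r(X)$ contains a zero of $u$, or $1/2$ if there is none;

(ii) the reaction length $\ell$ is the solution of $\kappa\ell^2H(\ell)^\sigma=1$ (a similar length is used for Schr\"odinger operators \cite{shen});

(iii) $r_0$ is the largest $r\le1/16$ with $r^{K+1}W\le\varepsilon H(r)$, where $\varepsilon\le1$ is a small constant.

\noindent
Since $H(r)/r^{K+1}$ decreases, the inequality in (iii) holds for all $r\le r_0$. We set
\begin{equation}
\theta\equiv\max(\delta,\ell),\qquad h\equiv H(\theta),\qquad\mu\equiv\kappa\theta^2h^\sigma\ge1.
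\end{equation}
Let $\Phi_\pm(\mu)=\mu^{-\gamma}$ for $m>1$, and $\Phi_-=e^{-C\mu}$, $\Phi_+=e^{-c\sqrt\mu}$ for $m=1$.

\emph{Whenever $\theta\le r_0$ and $u(X)\le0$, we have at $X$}
\begin{equation}
b\asymp h,\qquad c\,\Phi_-(\mu)\ \le\ \frac ah,\ \frac{\theta^2R}h\ \le\ C\,\Phi_+(\mu). \label{point}
\end{equation}
\emph{All the constants, including $\varepsilon$, depend only on $d$, $m$, $n$ and $K$.}

To prove this, count $t$ as having degree two. Let $\mathcal P$ be the set of polynomial solutions of the heat equation with degree at most $K$ and $\max_{|j|\le K}|\partial_z^jP(0)|=1$. This set is compact and does not contain zero. Take $r\le r_0$ and use the units $(r,H(r))$. By Taylor's theorem and the interior estimates for the heat equation, $u$ lies within $C\varepsilon$ of an element of $\mathcal P$ on $Q_4$. For small $\varepsilon$ this has two consequences:

(a) if $u$ has no zero in $Q_{r'}$ for any $r'<1$, then $|u|\ge c$ on $Q_{1/2}$;

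(b) if $u$ has a zero in $Q_1$, then each of $u$ and $-u$ exceeds $c$ on some ball of radius $c$ in $|z|\le2$, at some time in $[-2,-c]$.

\noindent
Indeed, suppose that (a) failed along a sequence with $\varepsilon,c\to0$. The limit would be a $P\in\mathcal P$ that has one sign on $Q_1$ and vanishes at a point of $Q_{1/2}$. Likewise, a failure of (b) would give a $P$ that has one sign for $|z|\le2$, $-2\le s\le0$ and vanishes at a point of $Q_1$. In both cases the strong maximum principle makes $P$ vanish on an open set, which is impossible.

Now take $r=\theta$, so that the rate constant is $\mu\ge1$. Comparison with the zero solution in (\ref{local}) gives $a,b\le C$ on $Q_3$. Since $\delta\le\theta$, (b) applies, and $a\ge u\ge c$ on a small ball at a time $s_1\le-c$. Let $f$ solve the heat equation in $|z|<3$ with zero boundary values, starting at $s_1$ from a bump of height $c\le1$ on this ball. Then $f(0,0)\ge c$.

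For $m>1$, the function $\tilde a=\mu^\gamma a$ obeys $(\partial_s-\Delta)\tilde a\ge-C\tilde a^m$, while $e^{-C(s-s_1)}f$ obeys the opposite inequality because it is at most 1. Hence $a(0,0)\ge c\mu^{-\gamma}$. For $m=1$ we compare $a$ with $e^{-C\mu(s-s_1)}f$, and obtain $a(0,0)\ge ce^{-C\mu}$. The same argument applies to $b$. If $\theta=\ell$ then $\mu=1$, and (\ref{point}) follows. If $\theta=\delta>\ell$, then (a) gives $b\ge|u|\ge c$ on $Q_{1/2}$. Thus $(\partial_s-\Delta)a\le-c\mu a^m$ there, and (\ref{ko}) gives the upper bound on $a$. The bounds on $R=\mu a^mb^n$ follow, and this completes the proof.

For points with $u(X)<0$ and $\theta>r_0$, a cruder bound will be enough. When $m=1$, we let $\gamma\ge1$ stand from now on for a constant that can be taken as large as we wish. In all cases, then, $\Phi_+\le C\mu^{-\gamma}$ and $\sigma\gamma\ge1$. Use the units $(r_0,H(r_0))$, with rate constant $\mu_0$. If $\mu_0\ge1$ then $\delta>r_0$, and the argument just given yields $a,R\le C\mu_0^{-\gamma}$. If $\mu_0<1$, then (\ref{local}) yields $a,b,R\le C\mu_0^{-1/\sigma}\le C\mu_0^{-\gamma}$. Returning to the original units and using $H(r_0)\ge r_0^{K+1}$, we find
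\begin{equation}
a,\ R\le C\kappa^{-\gamma}r_0^{-\Lambda},\qquad\Lambda\equiv2+2\gamma+(K+1)(\sigma\gamma-1). \label{far}
\end{equation}

\section{Validity of the Multiscaling Ansatz}

In this section and the next, the initial densities are bounded functions of the direction $x/|x|$, and their difference takes both signs. This includes the planar step, moving or not, and any arrangement of wedges or cones. Then $u=U(y)$, with $y=x/\sqrt t$, where $U$ is analytic and
\begin{equation}
\Delta U+\tfrac12y\cdot\nabla U=0. \label{U}
\end{equation}
With $\sqrt t$ as the unit of length, the solution at time $t$ is the solution at time 1 with rate constant $\kappa=kt$. We therefore take $X=(y,1)$ and let $\kappa\to\infty$. Let $\Gamma$ be the zero set of $U$, and $\xi(y)$ the distance to it. We have $\delta\le\xi$. A zero $(x',t')$ of $u$ in $Q_r(X)$ gives a point $x'/\sqrt{t'}$ of $\Gamma$ within $Cr$ of $y$, so $\delta\asymp\xi$ on bounded sets.

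Consider first a point $y_0\in\Gamma$ at which the Taylor series of $U$ begins with a homogeneous polynomial $P$ of degree $N$. By (\ref{U}), $P$ is harmonic. Moreover $|u-P(x-y_0)|\le Cr^{N+1}$ on $Q_r(y_0,1)$. Define
\begin{equation}
\rho_N\equiv\kappa^{-1/(N\sigma+2)}.
\end{equation}
In the units $(\rho_N,\rho_N^N)$ the rate constant is 1, and $u\to P$ locally uniformly on $\mathbb R^d\times(-\infty,0]$. By (\ref{local}) with $r$ large, the rescaled densities form a locally uniform Cauchy family, so they converge to a solution $(A_P,B_P)$ with difference $P$. Letting $r\to\infty$ in (\ref{local}) shows that there is only one such solution. It is therefore independent of time, and is the unique non-negative solution on $\mathbb R^d$ of
\begin{equation}
\Delta A_P=A_P^mB_P^n,\qquad A_P-B_P=P. \label{inner}
\end{equation}
We compare it with $a$ by using (\ref{local}) with $r=\rho_{N+1}$, for which both error terms are $O(r^{N+1})$. This gives
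\begin{equation}
a(y)=\rho_N^N\,A_P\Big(\frac{y-y_0}{\rho_N}\Big)+O(\rho_{N+1}^{N+1})\qquad\text{for }|y-y_0|\le\rho_{N+1}, \label{core}
\end{equation}
and similarly for $b$. The error is smaller than $\rho_N^N$ by a power of $\kappa$. In the original units, the reaction zone at a zero of order $N$ thus has width $t^{\alpha_N}$, with
\begin{equation}
\alpha_N=\frac12-\frac1{N\sigma+2}. \label{alphaN}
\end{equation}

At regular points of $\Gamma$, where $N=1$, Eq.~(\ref{core}) holds uniformly on compact sets. By uniqueness, the profile for $P=-z_1$ is a function $A(z_1)$ of one variable. It is positive and solves $A''=A^m(A+z_1)^n$, so it is the steady-state front of \cite{cd}. For $U\le0$ we define the quasistatic profile of a curved front by
\begin{equation}
a_{ss}\equiv gw\,A(\xi/w),\qquad g\equiv|U|/\xi,\qquad w\equiv(\kappa g^\sigma)^{-1/(\sigma+2)},
\end{equation}
with $g=|\nabla U|$ on $\Gamma$.

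\emph{For $m>1$ there is a positive continuous function $G$, equal to 1 at regular points of $\Gamma$, such that}
\begin{equation}
a=a_{ss}\,G(y)\,[1+o(1)] \label{multi}
\end{equation}
\emph{uniformly on every compact subset of $\{U\le0\}$ that contains no singular point of $\Gamma$.}

We begin with the diffusive scale. The function $\Psi_\kappa=\kappa^\gamma a$ obeys
\[
(\partial_t-\Delta)\Psi_\kappa=-\Psi_\kappa^m(\kappa^{-\gamma}\Psi_\kappa-u)_+^n .
\]
As $\kappa$ grows, the absorption term decreases and the initial data increase. By the comparison principle, $\Psi_\kappa$ increases with $\kappa$. It is locally bounded in $\{u<0\}$ by (\ref{ko}). With the interior estimates, it follows that $\Psi_\kappa$ converges locally uniformly there. At time 1 the limit $\Psi$ is positive and solves
\[
\Delta\Psi+\tfrac12y\cdot\nabla\Psi+\gamma\Psi=|U|^n\Psi^m .
\]
We set
\begin{equation}
G\equiv\Psi\,(|U|^n\xi^2)^\gamma/C_*,\qquad C_*\equiv[\lambda(\lambda+1)]^\gamma. \label{G}
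\end{equation}

Next, consider a sequence of points with $U<0$ that tends to a regular point of $\Gamma$, while $\xi/w\to\infty$. We claim that
\begin{equation}
a\,(\kappa|U|^n\xi^2)^\gamma\to C_*. \label{tail}
\end{equation}
The argument is of a kind familiar from boundary blow-up problems \cite{bm}. Put the origin at the nearest point of $\Gamma$, use $\xi$ as the unit of length, and rotate so that $u/(g\xi)\to-z_1$. Let $\psi=(\kappa g^n\xi^{n+2})^\gamma a$. By (\ref{point}) with $K=1$, on each compact subset of $\{z_1>0,\ s\le0\}$ we eventually have $\psi\asymp z_1^{-\lambda}$, with constants independent of the subset. Also $b/(g\xi)\to z_1$. Every subsequential limit therefore satisfies
\[
(\partial_s-\Delta)\psi=-z_1^n\psi^m,\qquad\psi\asymp z_1^{-\lambda}.
\]
One solution is $\psi_*=C_*z_1^{-\lambda}$. Let $M=\sup\psi/\psi_*$. The problem is invariant under tangential translations, backward time shifts and dilations. After taking a further limit, we may thus assume that the supremum is attained. At that point
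\[
0\le(\partial_s-\Delta)(\psi-M\psi_*)=(M-M^m)\,z_1^n\psi_*^m,
\]
so $M\le1$. In the same way $\inf\psi/\psi_*\ge1$, which proves (\ref{tail}).

The same argument applied to the steady state gives $z^\lambda A(z)\to C_*$ as $z\to\infty$, so that $a_{ss}(\kappa|U|^n\xi^2)^\gamma\to C_*$ whenever $\xi/w\to\infty$. Letting $\kappa$ grow sufficiently fast along the sequence in (\ref{tail}) shows that $G\to1$ at regular points of $\Gamma$.

It is enough to check (\ref{multi}) along convergent sequences of points, with $\kappa\to\infty$. If the limit is not on $\Gamma$, it follows from $\Psi_\kappa\to\Psi$ and (\ref{G}). If the limit is on $\Gamma$, we pass to a subsequence on which $\xi/w$ is bounded or tends to infinity, and use (\ref{core}) or (\ref{tail}) respectively. This proves (\ref{multi}).

\section{Moments of Fronts with Junctions}

The moments in this section and the next reduce to the same sum, which we evaluate first. Let $N<N'$ be positive integers. Let $\pi(r,h)$ be the product of powers of $r$ and $h$ that equals $r^{e_N}$ when $h=r^N$, and $r^{e_{N'}}$ when $h=r^{N'}$. Consider
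\begin{equation}
S_q=\sum_{r,h}r^{q-2}\,h\,\Phi_\pm(\kappa r^2h^\sigma)\,\pi(r,h), \label{sum}
\end{equation}
where $r$ and $h$ run over the powers of two with $r\le1$, $r^{N'}\le h\le r^N$ and $\kappa r^2h^\sigma\ge1$. In the variables $(\log r,\log h)$ this region is a triangle of size $\propto\log\kappa$. Its corners are at $(r,h)=(1,1)$, $(\rho_N,\rho_N^N)$ and $(\rho_{N'},\rho_{N'}^{N'})$.

For $m>1$ the logarithm of the summand is an affine function of these variables, and the summand takes the values $\kappa^{-\gamma}$, $\kappa^{-\tau_N}$ and $\kappa^{-\tau_{N'}}$ at the corners. The terms decay geometrically away from the corner, side or face on which they are largest. Hence
\begin{equation}
S_q\asymp\kappa^{-\tau}(\log\kappa)^\iota, \label{sumval}
\end{equation}
where $\tau$ is the least of the three exponents and $\iota+1$ is the number of them that equal $\tau$. For $m=1$ the same holds with $\gamma$ omitted: for the upper bound take $\gamma$ large, and for the lower bound keep the terms with $\kappa r^2h^\sigma$ bounded. A sum along the single side $h=r^N$ is treated in the same way. Inserting constant factors in the constraints, or in the argument of $\Phi_\pm$, does not change (\ref{sumval}).

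Since $\Gamma$ is unbounded for $d\ge2$, we work in a window $|y|<L$ that meets $\Gamma$ and whose boundary crosses it transversally. We assume that each singular point of $\Gamma$ in the window is a \emph{junction}, meaning that $\nabla P\ne0$ away from the origin. This is automatic for $d=2$, where $P=\mathrm{Re}[\mathrm{const}\,(z_1+iz_2)^N]$. For $d=1$ there are no singular points. Junctions are isolated, so the window contains finitely many. For $q\ge0$ we define
\begin{equation}
M_q\equiv\int_{|y|<L,\,U<0}\xi^qR\,dy,\qquad M'_q\equiv\int_{|y|<L,\,U<0}\xi^qa\,dy .
\end{equation}

Take $K$ to be the highest order of a zero in the window. By compactness $r_0\ge c$, so (\ref{far}) shows that the points with $\theta>r_0$ contribute $O(\kappa^{-\gamma})$. Away from the junctions, $|U|\le C\xi$ and $|U|+|\nabla U|\ge c$, so $H(\theta)\asymp\theta$. The points with $r/2<\theta\le r$ occupy a volume at most $Cr$. By (\ref{point}), their contribution is bounded by the sum (\ref{sum}) along $h=r$, with $e_1=1$. Conversely, near a regular point the set where $U<0$ and $r/2<\xi\le r$ has volume $\asymp r$ for small $r$, and there $\theta\asymp r$ if $r\ge\rho_1$. This gives the matching lower bound.

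Now let $p$ be the distance to a nearby junction of order $N$. We have $|\nabla U|\asymp p^{N-1}$, $|U|\le C\xi p^{N-1}$, and $|\partial^jU|\le Cp^{N-|j|}$ for $|j|\le N$, while some derivative of order $N$ is bounded away from zero. Therefore
\begin{equation}
H(r)\asymp r\,(p+r)^{N-1}\qquad\text{for }\delta\le r\le1 .
\end{equation}
In the shell $p\asymp p_0$, the front dilated by $1/p_0$ converges smoothly to the cone $P=0$ as $p_0\to0$. This cone meets the shell, because $P$ has zero mean on spheres. It follows that the points with $\theta\asymp r$ and $p+\theta\asymp p_0$ occupy a volume at most $Crp_0^{d-1}$. It also follows that, for $r\le cp_0$ and $p_0\le c$, those with $U<0$, $\xi\asymp r$ and $p\asymp p_0$ occupy a volume at least $crp_0^{d-1}$. At these last points $\theta\asymp r$, provided that $\kappa r^2(rp_0^{N-1})^\sigma\ge1$. With $h=rp_0^{N-1}$, the volume is
\[
\pi(r,h)=r\,(h/r)^{(d-1)/(N-1)},
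\]
which equals $r$ for $h=r$ and $r^d$ for $h=r^N$. By (\ref{point}), the neighbourhood of the junction thus contributes $\asymp S_q$, with $e_1=1$ and $e_N=d$.

We can have $\tau_N\le\tau_1$ only if $q>(\sigma+2)/\sigma$, and in that range the junction exponent $\tau_N$ decreases strictly with $N$. Only the highest order therefore matters. Since $a$ and $\theta^2R$ obey the same bounds, $M'_q$ is given by the same sums with $q+2$ in place of $q$. We have proved the following.

\emph{For every $q\ge0$, as $\kappa=kt\to\infty$,}
\begin{gather}
M_q\asymp\kappa^{-\tau(q)}(\log\kappa)^{\iota(q)},\qquad M'_q\asymp M_{q+2},\label{mom}\\
\tau(q)=\min\Big\{\frac q{\sigma+2},\ \frac{q+N+d-2}{N\sigma+2},\ \frac1{m-1}\Big\},\label{junc}
\end{gather}
\emph{where $N$ is the highest order of a junction in the window, and $\iota+1$ is the number of entries that attain the minimum. The second entry is omitted if there is no junction, and the third if $m=1$.}

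When $\iota=0$ we can also find the amplitude. Because the terms decay geometrically, all but an arbitrarily small fraction of $M_q$ comes from a bounded neighbourhood of one corner of the triangle. For the three entries of (\ref{junc}), these are the regions $\{\xi\le C\rho_1,\ p\ge c\}$, $\{p\le C\rho_N\}$ and $\{\xi\ge c\}$. In the first two we may use (\ref{core}), and in the third $\Psi_\kappa\to\Psi$. Hence
\begin{equation}
\kappa^{\tau}M_q\to\begin{cases}
\displaystyle\int_0^\infty z^qA''\,dz\int_{\Gamma,\,|y|<L}|\nabla U|^{1-q\sigma/(\sigma+2)}\,dS&\text{for }\tau=\tau_1,\\[2ex]
\displaystyle\sum\int_{P<0}\mathrm{dist}(z,\{P=0\})^q\,A_P^mB_P^n\,dz&\text{for }\tau=\tau_N,\\[2ex]
\displaystyle\int_{|y|<L,\,U<0}\xi^q\,|U|^n\,\Psi^m\,dy&\text{for }\tau=\gamma,
\end{cases}
\end{equation}
where the sum is over the junctions of order $N$.

Without junctions, (\ref{junc}) reduces to (\ref{planar}). The squared widths $tM_2/M_0$ and $tM'_2/M'_0$ then have the exponents and logarithms predicted in \cite{ckd}, now for curved as well as planar fronts.

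Junctions change the result. Divide the plane into $2N$ equal sectors, filled alternately with $a=1$ and $b=1$. By reflection symmetry and the maximum principle, $\Gamma$ consists of the $2N$ dividing rays, and the origin is a junction of order $N$. The checkerboard, $N=2$, has $U=\mathrm{erf}(y_1/2)\,\mathrm{erf}(y_2/2)$. For $A+B\to0$ its lengths $X_q\equiv\sqrt t\,(M_q/M_0)^{1/q}$ are
\begin{equation}
X_q\asymp\begin{cases}t^{1/6}&\text{for }q<6,\\ (t\log t)^{1/6}&\text{for }q=6,\\ t^{1/4-1/(2q)}&\text{for }q>6,\end{cases}
\end{equation}
although the steady-state profile has no power-law tail. A junction can even control the root-mean-square width. For $m=n=2$ and $N=7$ we find $X_2\asymp t^{7/23}$, in place of the planar $t^{3/10}$.

\section{Random Initial Conditions}

Let $\eta$ be a continuous, stationary, centred Gaussian field, whose covariance is integrable and has positive integral. We take $u(x,0)=\eta(x)$. The choice $a=\eta_+$, $b=\eta_-$ describes separated random patches, but what follows applies to any non-negative solution with $u=e^{t\Delta}\eta$. In the units $(\sqrt t,t^{-d/4})$ the rate constant is
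\begin{equation}
\kappa=k\,t^{1-d\sigma/4}.
\end{equation}
We assume that $d\sigma<4$, so that $\kappa\to\infty$. Domains can now vanish and leave some reaction behind them, so we measure the distance to the front by $\delta$, which takes account of its recent position. At any point $X=(y,1)$ we define
\begin{equation}
M_q\equiv\big\langle\delta^qR\,\mathbf 1_{u<0}\big\rangle,\qquad M'_q\equiv\big\langle\delta^qa\,\mathbf 1_{u<0}\big\rangle,
\end{equation}
where the brackets denote the average over $\eta$.

\emph{For every $q\ge0$, Eq.~(\ref{mom}) holds with $\tau(q)$ given by (\ref{main}), where $N$ runs over all positive integers and $e_N=\binom{N+d}{d+1}$. Again $\iota+1$ is the number of entries that attain the minimum.}

We first locate this minimum. Put $c_N=N-2+e_N$. Then $\tau_N\le\tau_{N+1}$ if and only if
\begin{equation}
q\le q_N\equiv(c_{N+1}-c_N)(N+2/\sigma)-c_N. \label{qN}
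\end{equation}
We have $q_{N+1}-q_N=(c_{N+2}-2c_{N+1}+c_N)(N+1+2/\sigma)>0$, and $q_N\to\infty$. Thus $\tau_N$ is the least of these exponents exactly when $q_{N-1}\le q\le q_N$, with $q_0=0$, and only consecutive ones can tie. Fix $q$ and, if $m=1$, take $\gamma>\tau(q)$. Choose $K$ larger than every minimizing $N$, and so large that $e_K>\Lambda$. This is possible because $\Lambda$ is linear in $K$, whereas $e_K\ge K(K+1)/2$.

We need two properties of the rescaled field. Let $J$ be the Gaussian vector with components $J_j=\partial_x^ju(X)$, $|j|\le K$. Its covariance matrix is
\[
\int(i\omega)^j(-i\omega)^{j'}e^{-2|\omega|^2}\,\hat C(\omega/\sqrt t)\,d\omega,
\]
where the spectral density $\hat C$ is bounded and continuous, with $\hat C(0)>0$. The matrix therefore has a positive definite limit. So, uniformly for large $t$, the density of $J$ is at most $Ce^{-c|J|^2}$, and is bounded below on bounded sets.

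Secondly, $W\equiv1+\max_{Q_{1/2}}|u|$ has uniformly bounded moments of all orders, since interior estimates bound $\max|u|$ by the $L^2$ norm of $u$ on $Q_{3/4}$. Subtracting from $u$ its linear regression on $J$ gives
\begin{equation}
W\le W'+C|J|, \label{W}
\end{equation}
where $W'$ is independent of $J$ and also has uniformly bounded moments.

The bound on the density implies that
\begin{equation}
\mathrm{Prob}[H(r)\le Ch]\le C'\pi(r,h),\qquad\pi(r,h)\equiv\prod_{|j|\le K}\min(1,hr^{-|j|}). \label{ball}
\end{equation}
For $1\le N\le K$, this $\pi$ is a product of powers in each region $r^{N+1}\le h\le r^N$. On the curves $h=r^N$ with $N\le K+1$ it equals $r^{e_N}$, because
\[
\sum_{|j|<N}(N-|j|)=\binom{N+d}{d+1}.
\]

For the upper bound, consider first the event $\theta>r_0$. If $r_0<r\le1/16$, then either $W>1/r$ or $H(r)\le r^K/\varepsilon$. By (\ref{ball}), $\mathrm{Prob}[r_0<r]\le Cr^{e_K}$. Hence $\langle r_0^{-\Lambda}\rangle\le C$, and by (\ref{far}) this event contributes $O(\kappa^{-\gamma})$.

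Divide the event $\theta\le r_0$ into the cells $r/2<\theta\le r$, $h/2<H(\theta)\le h$, where $r$ and $h$ are powers of two. A cell is empty unless $h\ge cr^{K+1}$ and $\kappa r^2h^\sigma\ge1$. On it, $H(r)\le2^Kh$. By (\ref{point}) and (\ref{ball}), the cells with $h\le r$ contribute at most a constant times the sums (\ref{sum}) with $N'=N+1$, for $N=1,\dots,K$.

For the cells with $h=2^vr$, $v\ge1$, we use the fact that $u$ has a zero in $Q_\theta$. This gives $H(\theta)\le C\theta W$, so that $W\ge c2^v$, while $|J_0|\le h$. By (\ref{W}), the independence of $W'$ and the Gaussian bound on the density, the cell has probability at most $Ch2^{-3v}$. Its contribution is thus at most
\[
C\,2^{-v}\,r^q\,\Phi_+(c\,2^{v\sigma}\kappa r^{\sigma+2}).
\]
The sum over $r$ is $2^{-v}$ times the sum (\ref{sum}) along $h=r$, taken with the larger rate constant $2^{v\sigma}\kappa$. By (\ref{sumval}), increasing the rate constant increases that sum by at most a constant factor. The sum over $v$ therefore converges, and the upper bound in (\ref{mom}) follows.

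For the lower bound, take powers of two with $r^K\le h\le r\le c$ and $\kappa r^2h^\sigma\ge1$. Let $\beta$ be a small constant and $W_0$ a large one. Consider the event that $W'\le W_0$ and
\[
|u(X)+h|\le\beta h,\qquad|r\,\partial_1u(X)-2h|\le\beta h,\qquad|J_j|\le\beta\min(1,hr^{-|j|})
\]
for all the remaining $j$. On this event $J$ and $W$ are bounded, so its probability is at least $c\pi(r,h)$. Since $r^{K+1}W\le Crh$ and $H(r)\ge h$, we have $r\le r_0$ and $\ell\le r$. In the units $(r,h)$,
\[
u=-1+2z_1+O(\beta+r)\qquad\text{on }Q_1 .
\]
Therefore $r/4\le\delta\le\theta\le r$ and $H(\theta)\asymp h$, and (\ref{point}) gives
\[
\delta^qR\ge c\,r^{q-2}\,h\,\Phi_-(C\kappa r^2h^\sigma).
\]
As $\delta\asymp r$ and $|u(X)|\asymp h$, each realization lies in a bounded number of these events. Adding them gives the sums (\ref{sum}) for $N=1,\dots,K-1$, which include every minimizing corner. The same argument applies to $M'_q$, with $q+2$ in place of $q$. This completes the proof.

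Up to the logarithms in (\ref{mom}), the lengths $X_q=\sqrt t\,(M_q/M_0)^{1/q}$ grow as $t^{\zeta_q}$, where
\begin{equation}
\zeta_q=\frac12-\Big(1-\frac{d\sigma}4\Big)\frac{\tau(q)}q .
\end{equation}
For $A+B\to0$ we have $q_1=3(d+2)$. Below this value $\zeta_q=(d+2)/12$, which proves the exponent of \cite{lc} for the rate equations. Above it, every $N$ in turn controls an interval of $q$, so $\tau$ has infinitely many linear branches. Since $\tau(q)\le\tau_N(q)$ for all $N$, we have $\zeta_q\to1/2$ as $q\to\infty$. The first few branches are listed in Table~\ref{tab}. The dominance of higher moments by rarer singularities resembles Berry's theory of twinkling exponents in optics \cite{berry}.

\section{Conclusions}

The multiscaling form of \cite{ckd} holds for all $m>1$ and $n\ge1$, in any dimension, wherever the front is smooth. The power-law tail is, however, only one source of anomalous moments. The other is the widening of the reaction zone where the current into it vanishes. This adds one exponent to the spectrum for a front with junctions, and infinitely many for a random front with $m=1$. Both mechanisms are contained in the pointwise bounds (\ref{point}), and they compete according to (\ref{main}).

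Our proofs concern the rate equations, and rely on equal diffusion constants, which make $u$ a solution of the heat equation. They do not treat particle noise, nor the displacement of the centre of the reaction profile that was also considered in \cite{ckd}. For $d\ge3$, a deterministic front may have singular points that are not junctions in our sense. Equations (\ref{point}) and (\ref{core}) still hold there, but we have not evaluated the resulting moments.

\begin{table}[h]
\caption{Successive branches of the exponent $\tau(q)$, and the values of $q$ at which one gives way to the next. At each of these values $M_q$ has an extra factor $\log t$. The first row is the prediction of \cite{ckd}.}
\label{tab}
\begin{center}
\begin{tabular}{llll}
Front & $(m,n)$ & Branches of $\tau(q)$ & Changes at\\ \hline
Smooth & $m>1$ & $q/(\sigma+2),\ \ 1/(m-1)$ & $\lambda+1$\\
Checkerboard & $(1,1)$ & $q/3,\ \ (q+2)/4$ & $6$\\
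Six sectors & $(2,1)$ & $q/4,\ \ (q+3)/8,\ \ 1$ & $3,\ 5$\\
Random, $d=1$ & $(1,1)$ & $q/3,\ \ (q+3)/4,\ \ (q+7)/5,\dots$ & $9,\ 13,\ 18,\dots$\\
Random, $d=2$ & $(1,1)$ & $q/3,\ \ (q+4)/4,\ \ (q+11)/5,\dots$ & $12,\ 24,\ 44,\dots$\\
Random, $d=3$ & $(1,1)$ & $q/3,\ \ (q+5)/4,\ \ (q+16)/5,\dots$ & $15,\ 39,\ 89,\dots$
\end{tabular}
\end{center}
\end{table}

\end{document}
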